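\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[On friendly pairs]{On friendly pairs and the values of $n\sigma(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two distinct positive integers $m,n$ form a \textit{friendly pair} if
\[
\sigma(m)/m=\sigma(n)/n.
\]
Wirsing~(1959) proved that $\sigma(n)/n$ takes no value more than $x^{O(1/\log\log x)}$ times for $n\le x$. The same bound holds for $n\sigma(n)$, and Erd\H{o}s conjectured that for this function $O$ can be replaced by $o$. In this paper, we construct polynomial identities which produce equal values of these two functions and have no congruence obstruction. Under the Bateman--Horn conjecture, it follows that each function takes some value at least
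\[
x^{c/\log\log x}
\]
times for $n\le x$, so that Wirsing's bound is sharp and Erd\H{o}s's conjecture is false. We also prove unconditionally that there are at most $x^{1/3+o(1)}$ primitive friendly pairs up to $x$, which improves the exponent $1/2$ of Pollack and Pomerance~(2016).
\end{abstract}
\maketitle

%
%
\section{Introduction}

Let $\sigma(n)$ be the sum of the divisors of $n$. Two distinct positive integers $m,n$ are said to form a \textit{friendly pair} if
\begin{equation}
\label{EQ:friendly}
\frac{\sigma(m)}{m}=\frac{\sigma(n)}{n}.
\end{equation}
For example, any two perfect numbers form such a pair. A companion equation, going back to Moser, is
\begin{equation}
\label{EQ:Moser}
m\sigma(m)=n\sigma(n),
\end{equation}
which has the solution $m=12$, $n=14$. To treat both equations together, we put
\[
g_\eta(n)=n^{\eta}\sigma(n),\quad
M_\eta(x)=\max_{\alpha}\#\{n\le x\mid g_\eta(n)=\alpha\}\quad(\eta=\pm1).
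\]

In 1959, Wirsing~\cite{Wirsing} proved that there is an absolute constant $C$ with
\begin{equation}
\label{EQ:Wirsing}
M_{-1}(x)\le x^{C/\log\log x}\quad(x\ge3).
\end{equation}
A bound of the same shape holds for $M_1(x)$, since every solution of $n\sigma(n)=N$ divides $N$. Erd\H{o}s conjectured that the number of these solutions is at most $N^{o(1/\log\log N)}$, and perhaps even $(\log N)^{O(1)}$; see \cite[B11]{Guy} and \cite{Bloom}. This would give
\begin{equation}
\label{EQ:Erdos}
M_1(x)\le x^{o(1/\log\log x)}.
\end{equation}

In the other direction, it is not known whether $M_{-1}(x)$ or $M_1(x)$ is unbounded. One solution of \eqref{EQ:friendly} or \eqref{EQ:Moser} gives infinitely many others on multiplying by integers coprime to $mn$, and the following definition discards these.
\begin{definition}
A pair of distinct positive integers $m,n$ with $g_\eta(m)=g_\eta(n)$ is \textit{primitive} if every prime factor of $mn$ has different exponents in $m$ and in $n$. We denote by $R_\eta(x)$ the number of primitive pairs with $m<n\le x$.
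\end{definition}
The counting of friendly pairs was begun by Erd\H{o}s~\cite{Erdos}, and Pollack and Pomerance~\cite{PP} obtained the bound
\begin{equation}
\label{EQ:PP}
R_{-1}(x)\le x^{1/2+o(1)}.
\end{equation}
Whether there are infinitely many primitive solutions is open for both equations. For \eqref{EQ:Moser}, this is a question of Moser~\cite[B11]{Guy}, who uses the stronger requirement that $(m/d,n/d)$ is not a solution for any $d>1$. The classical constructions, namely the even perfect numbers and the pairs $2^{p-1}(2^q-1)$, $2^{q-1}(2^p-1)$, need infinitely many Mersenne primes. Even then, they give multiplicities of size at most $O(\log x)$.

In this paper, we show that both equations have polynomial families of solutions.
\begin{definition}
Distinct non-constant irreducible polynomials $F_1,\ldots,F_r\in\Z[t]$ with positive leading coefficients form a \textit{Schinzel family} if no prime divides $F_1(t)\cdots F_r(t)$ for all $t\in\Z$.
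\end{definition}
For $e\ge0$, let
\[
G_e(F)=F^{\eta e}(1+F+\cdots+F^e),
\]
so that $g_\eta(p^e)=G_e(p)$ for a prime $p$. Our main theorem is the following.
\begin{theorem}
\label{Thm:main}
For each $\eta=\pm1$, there are a non-empty Schinzel family $F_1,\ldots,F_r$ and integers $0\le a_i,b_i\le4$ with $a_i\neq b_i$ such that
\[
\prod_{i=1}^{r}G_{a_i}(F_i)=\prod_{i=1}^{r}G_{b_i}(F_i)
\]
holds in $\Q(t)$. Both $\prod F_i^{a_i}$ and $\prod F_i^{b_i}$ can be taken to have degree $17408$.
\end{theorem}

Hypothesis H of Schinzel~\cite{SS} states that the members of a Schinzel family are simultaneously prime for infinitely many positive integers $t$. The Bateman--Horn conjecture~\cite{BH} gives an asymptotic formula for the number of such $t\le T$, of which we need only the lower bound $\gg T/(\log T)^r$. Applying these conjectures to the family of Theorem~\ref{Thm:main}, we obtain two corollaries.
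\begin{theorem}
\label{Thm:H}
Assume Hypothesis H and let $\eta=\pm1$. Then $M_\eta(x)$ is unbounded, and the ratio $m/n$ takes infinitely many values on primitive pairs.
\end{theorem}

\begin{theorem}
\label{Thm:BH}
Assume the Bateman--Horn conjecture and let $\eta=\pm1$. Then
\[
M_\eta(x)\ge x^{c/\log\log x}\quad\text{and}\quad R_\eta(x)\ge x^{c}
\]
for all large $x$, where $c=10^{-5}$.
\end{theorem}
\noindent
Thus Hypothesis H gives arbitrarily large sets of mutually friendly numbers. It also gives a positive answer to Moser's question, since division by $d$ does not change $m/n$. Under the Bateman--Horn conjecture, the bound \eqref{EQ:Wirsing} is best possible apart from the value of $C$, and Erd\H{o}s's conjecture fails in both of its forms.

We stress that these consequences are conditional. What we prove without any hypothesis is that \eqref{EQ:Erdos} and the Bateman--Horn conjecture cannot both be true. We obtain no unconditional lower bound for $M_\eta(x)$ or $R_\eta(x)$. For the upper bound \eqref{EQ:PP}, however, we have an unconditional improvement.
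\begin{theorem}
\label{Thm:upper}
For each $\eta=\pm1$, we have $R_\eta(x)\le x^{1/3+o(1)}$ as $x\to\infty$.
\end{theorem}
The proof of Theorem~\ref{Thm:upper} is in Section~\ref{Section:upper}. It uses Wirsing's idea of recovering an integer from a list of exponents, which Pollack and Pomerance also used for related counting problems in \cite{PP_prime,PP}.

All of our results start from the same observation. In a primitive pair, every prime factor of $mn$ must divide $\sigma(p^e)$ for some prime power $p^e$ exactly dividing $m$ or $n$. Hence these divisibility relations contain a cycle. This extends Erd\H{o}s's remark that $g_\eta$ is injective on squarefree numbers. Theorem~\ref{Thm:upper} holds because the simplest cycles are rare.

For Theorem~\ref{Thm:main}, we need a cycle of polynomials. Such cycles occur in the work of Miyaji, Nakabayashi and Takano~\cite{MNT} on elliptic curves: if $p=t^2+t+1$ and $q=t^2+1$, then $q\mid p^2+1$ and $p\mid q^2-q+1$. The difficulty is to cancel all the other factors of the divisor sums without creating a fixed prime divisor. In Section~\ref{Section:cycle}, we give a cycle of length six for which these factors can be reduced to eight quadratics. In Section~\ref{Section:cancellation}, we take $2^8$ affine copies of this cycle, arranged as in an iterated finite difference. The quadratics then fall into pairs with a common axis of symmetry, and we cancel each pair by means of an integral point on a quadric.

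%
%
\section{Notation}
We fix $\eta=\pm1$. The letter $\ell$ denotes a prime, $\Z_\ell$ is the ring of $\ell$-adic integers, and $v_\ell$ is the $\ell$-adic valuation. A number is a \textit{unit at $\ell$} if its valuation is zero. For non-zero $U,V\in\Q(t)$, we write $U\sim V$ if $U/V$ is constant.

It is convenient to allow rational coefficients. We call non-constant polynomials $F_1,\ldots,F_s\in\Q[t]$ \textit{admissible} if
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item they are irreducible and pairwise non-proportional, and have positive leading coefficients,
\item for every $\ell$, there is $\tau\in\Z_\ell$ such that all $F_i(\tau)$ are units at $\ell$.
\end{enumerate}

\begin{lemma}
\label{Lem:substitution}
If $F_1,\ldots,F_s$ are admissible, then there are integers $K\ge1$, $k$, $k'$ such that the $2s$ polynomials $F_i(Kt+k)$, $F_i(Kt+k')$ form a Schinzel family.
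\end{lemma}
\begin{proof}
Let $K$ be a high power of a common denominator of all the coefficients. For each $\ell\mid K$, take $\tau_\ell$ as in (b), and choose $k$ with $k\equiv\tau_\ell\pmod{K\Z_\ell}$ for all these $\ell$. Then
\[
F_i(Kt+k)\equiv F_i(\tau_\ell)\pmod{\ell\Z_\ell[t]}\quad(\ell\mid K).
\]
If $\ell\nmid K$, then $F_i\in\Z_\ell[t]$ and $Kt+k$ runs over all residues modulo $\ell$. Hence the $F_i(Kt+k)$ lie in $\Z[t]$, and their product $F(t)$ has no fixed prime divisor.

Let $H$ be a multiple of all primes up to $2\deg F$, so large that $F(t)$ and $F(t+H)$ have no common root. Modulo these primes, $F(t)F(t+H)\equiv F(t)^2$. Modulo any larger prime $\ell$, this product is non-zero and has fewer than $\ell$ roots. Thus we may take $k'=k+KH$.
\end{proof}

%
%
\section{Lemmas on a cycle of polynomials}
\label{Section:cycle}
Let
\[
X=6t^2+5t+3,\quad Y=12t^2+4t+3.
\]
We use the nine polynomials $f_1,\ldots,f_9$ of Table~\ref{Table:f} and the eight quadratics
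\begin{alignat*}{2}
w_1&=6t^2+5t+4,&\qquad w_2&=3t^2+4t+2,\\
w_3&=3t^2+t+1,& w_4&=6t^2-t+2,\\
w_5&=12t^2+16t+13,& w_6&=3t^2+t+2,\\
w_7&=2t^2+3t+2,& w_8&=18t^2+3t+8.
\end{alignat*}
These seventeen polynomials are positive on the real line and pairwise non-proportional. The discriminants of $w_1,\ldots,w_8$ are
\begin{equation}
\label{EQ:disc}
-71,\ -8,\ -11,\ -47,\ -368,\ -23,\ -7,\ -567.
\end{equation}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.15}
\centering
\caption{The polynomials $f_i$ and some of their values}
\label{Table:f}
\begin{tabular}{|c|c||cccc|}\hline
$i$ & $f_i$ & $t=2$ & $t=-1$ & $t=-2$ & $t=4$\\ \hline\hline
$1$ & $X$ & $37$ & $4$ & $17$ & $119$\\
$2$ & $(X^4+X^3+X^2+X+1)/11$ & $175111$ & $31$ & $88741/11$ & $18384851$\\
$3$ & $Y$ & $59$ & $11$ & $43$ & $211$\\
$4$ & $Y^2+Y+1$ & $3541$ & $133$ & $1893$ & $44733$\\
$5$ & $(Y^2+Y+2)/2$ & $1771$ & $67$ & $947$ & $22367$\\
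$6$ & $(Y^2+Y+4)/8$ & $443$ & $17$ & $237$ & $5592$\\
$7$ & $(X^2+3X+4)/4$ & $371$ & $8$ & $86$ & $7261/2$\\
$8$ & $(X^2+1)/2$ & $685$ & $17/2$ & $145$ & $7081$\\
$9$ & $(X^2+3)/4$ & $343$ & $19/4$ & $73$ & $3541$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}
\label{Lem:admissible}
The polynomials $f_1,\ldots,f_9$ are admissible.
\end{lemma}
\begin{proof}
We first check irreducibility, which is clear for $f_1$ and $f_3$. Up to a constant factor, each of the others is $P(X)$ or $P(Y)$, where $P$ is monic and irreducible of even degree $d$. Let $\zeta$ be a root of $P$. It suffices to show that $X-\zeta$, respectively $Y-\zeta$, is irreducible over $\Q(\zeta)$, since then its roots have degree $2d$ over $\Q$. The discriminants of these quadratics are $24\zeta-47$ and $16(3\zeta-8)$.

The norm of $24\zeta-47$ is $24^dP(47/24)$. For $f_2,f_7,f_8,f_9$, this is
\[
9625321,\quad7897,\quad2785,\quad3937.
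\]
The norm of $3\zeta-8$ is $9P(8/3)$. For $f_4,f_5,f_6$, this is $97$, $106$, $124$. None of these seven numbers is a square (the first lies between $3102^2$ and $3103^2$). Hence the discriminants are not squares in $\Q(\zeta)$, and (a) holds.

We next check (b). If $\ell\ge37$, then the $f_i$ lie in $\Z_\ell[t]$ and have unit leading coefficients. Their product has degree $36$, so it has a non-root modulo $\ell$. The only primes below $37$ which divide one of the integers $f_i(2)$ are $5$, $7$, $11$ and $23$. By Table~\ref{Table:f}, we can take $\tau=-1$ for $\ell=5,23$, $\tau=-2$ for $\ell=7$, and $\tau=4$ for $\ell=11$.
\end{proof}

Let $e_1=4$, $e_3=2$ and $e_i=1$ for the other $i$, and put
\[
\rho_i=G_{e_i}(f_i)/G_{e_i-1}(f_i).
\]
\begin{lemma}
\label{Lem:cycle}
There are $\varepsilon_1,\ldots,\varepsilon_9,\delta_1,\ldots,\delta_8\in\{1,-1\}$ such that
\[
\prod_{i=1}^{9}\rho_i^{\varepsilon_i}\sim\prod_{j=1}^{8}w_j^{\delta_j}.
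\]
\end{lemma}
\begin{proof}
We have $X+1=w_1$ and $Y+1=4w_3$. Direct expansion gives
\begin{gather*}
X^4+X^3+X^2+X+12=(X^2+3X+4)(X^2-2X+3),\\
X^2-2X+3=Yw_2,\qquad Y^2+Y+12=4Xw_4,\\
X^2+3X+8=w_5w_6,\qquad X^2+7=w_7w_8.
\end{gather*}
Also, $1+X+X^2+X^3=(X+1)(X^2+1)$, and $\rho_i=f_i^{\eta}(f_i+1)$ when $e_i=1$. Therefore
\begin{alignat*}{3}
\rho_1&\sim f_1^{\eta}f_2/(f_8w_1),&\qquad
\rho_2&\sim f_2^{\eta}f_3f_7w_2,&\qquad
\rho_3&\sim f_3^{\eta}f_4/w_3,\\
\rho_4&\sim f_4^{\eta}f_5,&
\rho_5&\sim f_5^{\eta}f_6,&
\rho_6&\sim f_6^{\eta}f_1w_4,\\
\rho_7&\sim f_7^{\eta}w_5w_6,&
\rho_8&\sim f_8^{\eta}f_9,&
\rho_9&\sim f_9^{\eta}w_7w_8.
\end{alignat*}
With the choice
\[
(\varepsilon_1,\ldots,\varepsilon_9)=(1,-\eta,1,-\eta,1,-\eta,1,\eta,-1),
\]
every $f_i$ cancels, and we are left with
\[
\prod_{i=1}^{9}\rho_i^{\varepsilon_i}\sim(w_2w_4)^{-\eta}\,\frac{w_5w_6}{w_1w_3w_7w_8}.\qedhere
\]
\end{proof}

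%
%
\section{An upper bound \`a la Wirsing}
\label{Section:upper}
This section contains the proof of Theorem~\ref{Thm:upper} and is independent of the others. Let $\mathcal{M}$ be the set of positive integers $u$ for which there is a positive integer $v$ with
\begin{equation}
\label{EQ:Mills}
u\mid v^2+v+1,\quad v\mid u^2+u+1.
\end{equation}
This system was solved by Mills~\cite{Mills}, whose descent we recall.
\begin{lemma}
\label{Lem:Mills}
At most $x^{o(1)}$ integers up to $x^2$ are products of distinct primes in $\mathcal{M}$.
\end{lemma}
\begin{proof}
Suppose that $1<u\le v$ satisfy \eqref{EQ:Mills}. Then $v\ge u+1$, so $v'=(u^2+u+1)/v$ is at most $u$. Since $vv'\equiv1\pmod u$, the pair $v',u$ is again a solution. By descent, every solution consists of consecutive terms of the sequence $1,1,3,13,61,\ldots$ given by $u_{k-1}u_{k+1}=u_k^2+u_k+1$. The ratios of consecutive terms increase, so the sequence grows at least geometrically. Hence each of our products has $O(\sqrt{\log x})$ factors, chosen from $O(\log x)$ numbers.
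\end{proof}

Let $m,n$ be a primitive pair. For a prime $p$, we write
\[
a_p=v_p(m),\quad b_p=v_p(n),\quad s_p=\sigma(p^{a_p})\sigma(p^{b_p}).
\]
We form a directed graph on the prime factors of $mn$, with an edge $p\to q$ if $q\mid s_p$. It has no loops. A \textit{source} is a strongly connected component which no edge enters from outside. Every vertex can be reached from some source. The equation $g_\eta(m)=g_\eta(n)$ gives $|a_q-b_q|=|v_q(\sigma(m))-v_q(\sigma(n))|$. Hence, for a source $\mathcal{C}$,
\begin{equation}
\label{EQ:inflow}
q^{|a_q-b_q|}\ \Big|\ \prod_{p\in\mathcal{C}\setminus\{q\}}s_p\quad(q\in\mathcal{C}).
\end{equation}
In particular, $\mathcal{C}$ has at least two elements.

\begin{lemma}
\label{Lem:source}
Let $p$ be the least prime of a source $\mathcal{C}$. If $p>192$ and $p\notin\mathcal{M}$, then
\[
\prod_{q\in\mathcal{C}}q^{a_q+b_q}\ge p^6/2.
\]
\end{lemma}
\begin{proof}
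We may assume $\sum_{q\in\mathcal{C}}(a_q+b_q)\le5$. Call $q\in\mathcal{C}$ \textit{high} if $\max(a_q,b_q)\ge2$, and \textit{low} otherwise. A low prime has $s_q=q+1$, so its edges lead to smaller primes. Hence $p$ is high, and there is at most one other high prime.

We first consider the case in which $p$ is the only high prime. If $\max(a_p,b_p)\ge4$, then $\{a_p,b_p\}=\{4,0\}$ and $\mathcal{C}=\{p,q\}$. By \eqref{EQ:inflow} we have $p^4\mid q+1$, and the bound follows. Otherwise, take a cycle
\[
p\to q_1\to\cdots\to q_k\to q_{k+1}=p
\]
with distinct low primes $q_1,\ldots,q_k$, so that $1\le k\le3$. Since $q_1>p+1$, we have
\[
p^2+\beta p+1=dq_1
\]
for some $\beta\in\{0,1\}$ and some integer $d\ge1$. Also, $q_i=c_iq_{i+1}-1$ with integers $c_i\ge2$.

Start from $(U,V)=(1,0)$ and apply $(U,V)\mapsto(c_iU,c_iV+1)$ for $i=k,\ldots,1$. This expresses $q_1$ as $Up-V$. The difference $U-V$ never decreases in this process, and it is at least $c_i-1$ after the step with index $i$. Reducing $p^2+\beta p+1=d(Up-V)$ modulo $p$, we find an integer $p'\ge1$ with
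\[
dV+1=pp',\quad dU=p+p'+\beta.
\]
Since $U>V$, this gives $(p-1)(p'-1)\le2$, so $p'=1$. Then $d(U-V)=2+\beta\le3$. Thus $d\le3$ and every $c_i\le4$, and so $p<dU\le3\cdot4^3=192$, a contradiction.

We next consider the case of two high primes $p,q$. If one of them, say $u$, has an exponent $3$, then its exponents are $\{3,0\}$, the other one $v$ has exponents $\{2,0\}$, and $\mathcal{C}=\{u,v\}$. By \eqref{EQ:inflow}, $u^3\le v^2+v+1\le2v^2$, so $u^3v^2\ge p^6/2$.

In the remaining case, all exponents are at most $2$. Since $p\notin\mathcal{M}$, we can write $\{p,q\}=\{u,v\}$ with $u\nmid v^2+v+1$. If $\mathcal{C}$ contains a low prime $r$, then $\mathcal{C}=\{u,v,r\}$ and both $u$ and $v$ have exponents $\{2,0\}$. Then \eqref{EQ:inflow} gives $u^2\mid r+1$, so $u^2v^2r\ge p^6/2$. If $\mathcal{C}=\{u,v\}$, then $u\mid s_v$ forces $v$ to have exponents $\{2,1\}$. Then $u$ has exponents $\{2,0\}$ and $u^2\mid v+1$, so $u^2v^3\ge p^6/2$.
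\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:upper}]
Let $x$ be large and let $m<n\le x$ be a primitive pair. Call a prime \textit{large} if it exceeds $\log x$, and \textit{small} otherwise. Since $mn\sigma(m)\sigma(n)\le x^6$, this number has at most
\[
L=\lfloor6\log x/\log\log x\rfloor
\]
large prime factors, counted with multiplicity. A \textit{seed} is a large prime which is the least element of a source. By Lemma~\ref{Lem:source}, the product of the seeds outside $\mathcal{M}$ is at most $(2^Lx^2)^{1/6}$. Together with Lemma~\ref{Lem:Mills}, this leaves $x^{1/3+o(1)}$ possibilities for the set of seeds. The parts of $m$ and $n$ composed of small primes can be chosen in $x^{o(1)}$ ways, by the standard bound for the number of $(\log x)$-smooth integers up to $x$.

Fix these data. Start with the list consisting of the seeds and the large prime factors of $s_p$ for all small $p$. At each step, take the least untreated prime $p$ on the list, record $(a_p,b_p)$, which may be $(0,0)$, and add the large prime factors of $s_p$ to the list. Every large prime factor of $mn$ is eventually treated, because it can be reached from a seed or from a small prime. The prime treated at each step is determined by the earlier records, so the sequence of records determines $m$ and $n$.

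There are at most $L$ steps, and the recorded exponents have sum at most $L$. After padding with zeros, the number of possible sequences is therefore at most $\binom{3L}{L}\le2^{3L}=x^{o(1)}$. This proves the theorem.
\end{proof}

%
%
\section{The cancellation lemma}
\label{Section:cancellation}
We now prepare to remove the quadratics $w_j$ from Lemma~\ref{Lem:cycle}. Let
\[
\Pi=f_1\cdots f_9\,w_1\cdots w_8,
\]
which has degree $52$ and no real root. Let $\mathcal{S}$ be the set of primes up to $2^8\cdot52$. If $\ell\notin\mathcal{S}$, then the seventeen factors of $\Pi$ lie in $\Z_\ell[t]$, and their leading coefficients and the discriminants \eqref{EQ:disc} are units at $\ell$. We write
\[
w_j(t)=\alpha_j(t-\xi_j)^2+h_j.
\]
Since $\alpha_j\mid36$, both $144\xi_j$ and $144h_j$ are integers. Moreover, $h_j$ is a unit at every $\ell\notin\mathcal{S}$.

By Lemma~\ref{Lem:admissible} and the Chinese remainder theorem, there is an integer $t_0$ such that all $f_i(t_0)$ are units at all $\ell\in\mathcal{S}$. Put
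\[
\nu_j(\ell)=
\begin{cases}
v_\ell(w_j(t_0))&(\ell\in\mathcal{S}),\\
0&(\ell\notin\mathcal{S}).
\end{cases}
\]
Let $W$ be a power of $\prod_{\ell\in\mathcal{S}}\ell$ so high that
\begin{equation}
\label{EQ:W}
v_\ell(W)\ge\nu_j(\ell)+3,\quad
f_i(t_0+W\Z_\ell)\subset\Z_\ell^\times
\end{equation}
for all $\ell\in\mathcal{S}$ and all $i,j$. For a positive integer $\lambda\equiv1\pmod W$ and a subset $I$ of $\{1,\ldots,8\}$, we define
\[
\lambda_I=\lambda+144W\sum_{j\in I}2^j,\quad
\mu_I=144W\sum_{j\in I}2^j\xi_j,\quad
\phi_I(t)=\frac{t+\mu_I}{\lambda_I}.
\]
Then $\lambda_I\equiv1$ and $\mu_I\equiv0\pmod W$. The $\lambda_I$ are distinct and their differences have all their prime factors in $\mathcal{S}$, so they are pairwise coprime. We have
\begin{equation}
\label{EQ:axis}
w_j(\phi_I(t))=\frac{\alpha_j}{\lambda_I^2}\bigl(t-(\lambda_I\xi_j-\mu_I)\bigr)^2+h_j.
\end{equation}
The point of the definition is that $\lambda_I\xi_j-\mu_I$ does not change when $j$ is added to $I$.

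\begin{lemma}
\label{Lem:copies}
We can choose $\lambda$ so that the following conditions hold\,{\upshape:}
\begin{enumerate}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}
\item the polynomial $\Pi^\ast=\prod_I\Pi\circ\phi_I$ has no repeated root,
\item for every $\ell$, there is $\tau_\ell\in\Z$ such that for all $I,i,j$,
\[
v_\ell\bigl(f_i(\phi_I(\tau_\ell))\bigr)=0,\quad
v_\ell\bigl(w_j(\phi_I(\tau_\ell))\bigr)=\nu_j(\ell).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $I\neq J$, the number
\[
z_{IJ}=\frac{\mu_J-\mu_I}{\lambda_J-\lambda_I}
\]
is independent of $\lambda$ and lies in $\Z_\ell$ for all $\ell\notin\mathcal{S}$. Since $\Pi(z_{IJ})\neq0$, there are only finitely many $\ell\notin\mathcal{S}$ at which some $\Pi(z_{IJ})$ is not a unit. These primes exceed $2^8$. Hence we can choose an arbitrarily large $\lambda\equiv1\pmod W$ such that none of them divides any $\lambda_I$.

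The roots of $\Pi\circ\phi_I$ are the numbers $\lambda_I\theta-\mu_I$, where $\theta$ runs over the roots of $\Pi$, which are simple and non-real. If $\Pi\circ\phi_I$ and $\Pi\circ\phi_J$ have a common root, then $\lambda_I/\lambda_J$ is one of the finitely many ratios $\operatorname{Im}\theta'/\operatorname{Im}\theta$. For $I\neq J$, the quotient $\lambda_I/\lambda_J$ differs from $1$ and tends to $1$ as $\lambda\to\infty$. Thus (i) holds for large $\lambda$.

For (ii), we distinguish three cases. If $\ell\in\mathcal{S}$, we take $\tau_\ell=t_0$ and use \eqref{EQ:W}, since $\phi_I(t_0)\in t_0+W\Z_\ell$.

If $\ell\mid\lambda_I$ for some $I$, we choose $u\in\Z$ such that $\Pi(u)$ is a unit at $\ell$, and take $\tau_\ell=\lambda_Iu-\mu_I$. Then $\phi_I(\tau_\ell)=u$, and $\phi_J(\tau_\ell)\equiv z_{IJ}\pmod{\ell\Z_\ell}$ for $J\neq I$. By the choice of $\lambda$, all the values in (ii) are units.

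For any other $\ell$, all the $f_i\circ\phi_I$ and $w_j\circ\phi_I$ lie in $\Z_\ell[t]$ and have unit leading coefficients. Since $\deg\Pi^\ast=2^8\cdot52<\ell$, we can take a non-root of $\Pi^\ast$ modulo $\ell$.
\end{proof}

We fix such a $\lambda$. We need the strong approximation theorem for quadrics in the following form \cite[Chapter 9, Theorem 1.5]{Cassels}.
\begin{lemma}
\label{Lem:strong}
Let $\mathcal{Q}$ be a non-degenerate indefinite integral quadratic form in four variables, and let $E\neq0$ be an integer. Suppose that $\mathcal{Q}(\mathbf{x})=E$ has a solution $\mathbf{x}_\ell\in\Z_\ell^4$ for every $\ell$. Then for any finite set $\mathcal{T}$ of primes, it has a solution in $\Z^4$ which is arbitrarily close to $\mathbf{x}_\ell$ for all $\ell\in\mathcal{T}$.
\end{lemma}

We can now prove the cancellation lemma.
\begin{lemma}
\label{Lem:cancellation}
Let $j\notin I_1$ and $I_2=I_1\cup\{j\}$, and let $\mathcal{T}\supset\mathcal{S}$ be a finite set of primes. Then there are positive integers $c_1,c_2$ with the following properties\,{\upshape:}
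\begin{enumerate}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}
\item $w_j\circ\phi_{I_1}+c_1\sim w_j\circ\phi_{I_2}+c_2$,
\item $v_\ell(c_1)=v_\ell(c_2)=\nu_j(\ell)$ for all $\ell\in\mathcal{T}$,
\item no prime outside $\mathcal{T}$ divides both $c_1$ and $c_2$,
\item if $\ell\notin\mathcal{T}$ divides $c_k$, then $v_\ell(w_j(u))=v_\ell(c_k)$ for some $u\in\Z_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda_k$ for $\lambda_{I_k}$. By \eqref{EQ:axis}, the condition (i) holds if
\begin{equation}
\label{EQ:linear}
\lambda_1^2c_1-\lambda_2^2c_2=E,\quad E:=h_j(\lambda_2^2-\lambda_1^2).
\end{equation}
Here $E$ is a non-zero multiple of $W$ and is coprime to $\lambda_1\lambda_2$. We may enlarge $\mathcal{T}$, since by (ii) the added primes will not divide $c_1c_2$. Thus we assume that $\mathcal{T}$ contains the prime factors of $E\lambda_1\lambda_2$. Then (iii) follows from \eqref{EQ:linear}.

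Let $Q(x,y)=y^2w_j(x/y)$, a positive definite binary form. We look for $c_k=Q(\mathbf{x}_k)$ with $\mathbf{x}_1,\mathbf{x}_2\in\Z^2$ and
\begin{equation}
\label{EQ:quadric}
\lambda_1^2Q(\mathbf{x}_1)-\lambda_2^2Q(\mathbf{x}_2)=E.
\end{equation}

We first find solutions over $\Z_\ell$ with $v_\ell(Q(\mathbf{x}_k))=\nu_j(\ell)$. If $\ell\in\mathcal{S}$, then by \eqref{EQ:W} the number $(\lambda_2^2+E/w_j(t_0))/\lambda_1^2$ lies in $1+\ell^3\Z_\ell$. It is therefore the square of a unit $\kappa$, and we take
\begin{equation}
\label{EQ:local}
\mathbf{x}_1=\kappa\,(t_0,1),\quad\mathbf{x}_2=(t_0,1).
\end{equation}
If $\ell\notin\mathcal{S}$, then $Q$ is non-degenerate modulo $\ell$, so it represents every unit of $\Z_\ell$. It suffices to solve \eqref{EQ:linear} in units. If $\ell\mid\lambda_k$, we take $c_k=1$ and solve for the other variable. If $\ell\nmid\lambda_1\lambda_2$, we take a unit $c_1$ with $\lambda_1^2c_1\not\equiv E\pmod\ell$ and solve for $c_2$.

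By Lemma~\ref{Lem:strong}, the equation \eqref{EQ:quadric} has an integral solution so close to these local solutions at $\ell\in\mathcal{T}$ that (ii) holds. Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle\mathbf{x},\mathbf{x}\rangle=Q(\mathbf{x})$, and put $\mathbf{z}=\lambda_1\mathbf{x}_1-\lambda_2\mathbf{x}_2$. We may also assume
\begin{equation}
\label{EQ:nonzero}
\langle\mathbf{x}_1,\mathbf{z}\rangle\neq0,\quad\langle\mathbf{x}_2,\mathbf{z}\rangle\neq0.
\end{equation}
Indeed, this holds for the $2$-adic solution \eqref{EQ:local}, where $\mathbf{z}$ is a multiple of $(t_0,1)$ and is non-zero because $E\neq0$.

We next modify the solution so that neither $\mathbf{x}_k$ vanishes modulo a prime outside $\mathcal{T}$. Let $\mathbf{y}\in\Z^2$ be a primitive vector with $\langle\mathbf{y},\mathbf{z}\rangle=0$. The left-hand side of \eqref{EQ:quadric} equals $\langle\mathbf{z},\lambda_1\mathbf{x}_1+\lambda_2\mathbf{x}_2\rangle$, so
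\[
\mathbf{x}_1'=\mathbf{x}_1+N\lambda_2\mathbf{y},\quad
\mathbf{x}_2'=\mathbf{x}_2+N\lambda_1\mathbf{y}
\]
is a solution for every $N\in\Z$. If $\mathbf{x}_k'\equiv\mathbf{0}\pmod\ell$, then $\ell$ divides $\det(\mathbf{x}_k,\mathbf{y})$, which is non-zero by \eqref{EQ:nonzero}. Each of these finitely many primes outside $\mathcal{T}$ excludes at most two classes of $N$ modulo $\ell$. We choose $N$ outside the excluded classes and divisible by a high power of every prime in $\mathcal{T}$, and put $c_k=Q(\mathbf{x}_k')$.

Then (i), (ii) and (iii) hold. Suppose that $\ell\notin\mathcal{T}$ divides $c_k$, and write $\mathbf{x}_k'=(x,y)$. Since $\mathbf{x}_k'\not\equiv\mathbf{0}\pmod\ell$ and $\ell\nmid\alpha_j$, we have $\ell\nmid y$. Thus $u=x/y$ satisfies (iv), because $w_j(u)=c_k/y^2$.
\end{proof}

%
%
\section{Completion of the proofs of Theorems \ref{Thm:main}, \ref{Thm:H} and \ref{Thm:BH}}

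\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\mathcal{T}_0$ consist of $\mathcal{S}$, the prime factors of all $\lambda_I$, and the primes at which the discriminant of $\Pi^\ast$ is not a unit. This set is finite by Lemma~\ref{Lem:copies}. We apply Lemma~\ref{Lem:cancellation} in turn to all pairs $(I_1,j)$ with $j\notin I_1$. Each time, we let $\mathcal{T}$ consist of $\mathcal{T}_0$ and the prime factors of the integers already chosen, and we denote the resulting $c_k$ by $c_{I_k,j}$. This defines $c_{I,j}$ for all $I$ and $j$. A prime outside $\mathcal{S}$ divides at most one $c_{I,j}$, and if it divides one, then it is outside $\mathcal{T}_0$. Put
\[
r_{I,j}=(w_j\circ\phi_I)/c_{I,j}.
\]
By (i) of Lemma~\ref{Lem:cancellation},
\begin{equation}
\label{EQ:merge}
r_{I,j}+1\sim r_{I\cup\{j\},j}+1\quad(j\notin I).
\end{equation}

We claim that the family $\mathcal{F}$ of all $f_i\circ\phi_I$ and all $r_{I,j}$ is admissible. The condition (a) follows from Lemma~\ref{Lem:admissible}, \eqref{EQ:disc} and (i) of Lemma~\ref{Lem:copies}. If $\ell\in\mathcal{S}$, or if $\ell$ divides no $c_{I,j}$, then $v_\ell(c_{I,j})=\nu_j(\ell)$ for all $I,j$. In this case (b) holds with the $\tau_\ell$ of Lemma~\ref{Lem:copies}.

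Otherwise, $\ell\notin\mathcal{T}_0$ and $\ell$ divides exactly one $c_{I,j}$. Take $u$ as in (iv) of Lemma~\ref{Lem:cancellation} and let $\tau=\lambda_Iu-\mu_I$. Then $r_{I,j}(\tau)$ is a unit, and $\tau$ is a root of $w_j\circ\phi_I$ modulo $\ell$. Since $\Pi^\ast$ has no repeated root modulo $\ell$, all the other members of $\mathcal{F}$ also take unit values at $\tau$. This proves the claim.

We have $G_1(r)^{-\eta}=r^{-1}(r+1)^{-\eta}$. Hence Lemma~\ref{Lem:cycle} gives
\[
\Theta_I:=\prod_{i=1}^{9}(\rho_i\circ\phi_I)^{\varepsilon_i}\prod_{j=1}^{8}G_1(r_{I,j})^{-\eta\delta_j}
\sim\prod_{j=1}^{8}(r_{I,j}+1)^{-\eta\delta_j}.
\]
By \eqref{EQ:merge}, the alternating product
\[
\Theta=\prod_{I}\Theta_I^{(-1)^{|I|}}
\]
is a non-zero constant. Each $F\in\mathcal{F}$ enters $\Theta$ through exactly one factor $(G_e(F)/G_{e-1}(F))^{\pm1}$ with $e\in\{1,2,4\}$. Thus
\[
\Theta=\prod_{F\in\mathcal{F}}\frac{G_{a_F}(F)}{G_{b_F}(F)},\quad
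0\le a_F,b_F\le4,\quad|a_F-b_F|=1.
\]

Finally, we apply Lemma~\ref{Lem:substitution} to $\mathcal{F}$. We give $F(Kt+k)$ the exponents $(a_F,b_F)$ and $F(Kt+k')$ the exponents $(b_F,a_F)$. The required identity is then the equality $\Theta(Kt+k)=\Theta(Kt+k')$. The common degree in the theorem is
\[
\sum_{F\in\mathcal{F}}(a_F+b_F)\deg F=2^8\,(7\cdot2+3\cdot2+48)=17408.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:H} and \ref{Thm:BH}]
Take $F_i,a_i,b_i$ from Theorem~\ref{Thm:main} and put
\[
A=\prod_{i=1}^{r}F_i^{a_i},\quad B=\prod_{i=1}^{r}F_i^{b_i}.
\]
Call a positive integer $t$ \textit{good} if $F_1(t),\ldots,F_r(t)$ are distinct primes. The distinctness excludes only finitely many $t$. For good $t$, Theorem~\ref{Thm:main} and the multiplicativity of $g_\eta$ show that $A(t),B(t)$ is a primitive pair.

Call two good integers \textit{independent} if their sets of $r$ primes are disjoint. A given good integer fails to be independent of only $O(1)$ others. Hence any $N$ good integers include $\gg N$ pairwise independent ones. If $t_1,\ldots,t_k$ are pairwise independent, then the $2^k$ integers
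\begin{equation}
\label{EQ:products}
n_1\cdots n_k,\quad n_s\in\{A(t_s),B(t_s)\},
\end{equation}
are distinct and have the same value of $g_\eta$.

Under Hypothesis H, there are infinitely many good integers, so $k$ can be arbitrarily large. Moreover, the rational function $A/B$ is not constant, so it takes infinitely many values on the good integers. This proves Theorem~\ref{Thm:H}.

Under the Bateman--Horn conjecture, there are $\gg T/(\log T)^r$ pairwise independent good integers $t\le T$ for large $T$, and they satisfy $A(t),B(t)\le T^{17409}$. Taking $T=x^{1/17409}$, we obtain $R_\eta(x)\ge x^{c}$ for large $x$. Taking $T=(\log x)^2$ instead, we may use
\[
k=\left\lfloor\frac{\log x}{34818\log\log x}\right\rfloor.
\]
Then all the integers \eqref{EQ:products} are at most $x$. Since $(\log2)/34818>c$, we conclude that
\[
M_\eta(x)\ge2^k\ge x^{c/\log\log x}
\]
for large $x$. This proves Theorem~\ref{Thm:BH}.
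\end{proof}

\end{document}
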